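# Exact simulation of infinitely divisible laws from finitely many jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum of an infinite Poisson cloud can be simulated exactly because only finitely many points affect it. Every point affects the sum, and exact simulation of Lévy processes has so far proceeded family by family. We give a general exact algorithm for the sum. It works in every dimension, allows infinite variation, and never evaluates the density or characteristic function of the target. For univariate Lévy processes with unimodal Lévy density, including all self-decomposable laws, it takes a bounded expected number of steps, uniformly in the law and the time horizon. For multivariate stable laws with arbitrary spectral measure, its expected cost is polynomial in the dimension and a condition number, uniformly in the stability index. The main tool is an exact counterpart of the Gaussian approximation of small jumps.

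## 1. Introduction

Brück [4], extending Dombry, Engelke and Oesting [12], showed that continuous max-infinitely divisible processes can be simulated exactly at $d$ sites from finitely many atoms of a Poisson random measure. One of his motives was to bypass the corresponding problem for sums: "even for Lévy processes, exact simulation algorithms are only known for specific families". We address that problem directly.

### 1.1 Previous results

- **Univariate families.** Exact generators exist for stable laws [5], Vervaat perpetuities [14], and exponentially tempered stable laws with $\alpha<1$ [11]. The first tractable exact generator for exponentially tempered stable laws with $\alpha\ge1$ appeared in 2026 [16].
- **Subordinators.** Chi [6] samples a nonnegative infinitely divisible variable with explicit Lévy density, provided its law conditioned on $[0,r]$ can already be sampled. Classes of truncated subordinators are treated in [9, 15]. These results are univariate and of finite variation.
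- **Fourier methods.** Devroye [10] gives univariate generators based on exact values of the characteristic function and regularity bounds for it.
- **Multivariate stable laws.** The standard exact generators cover finitely supported spectral measures [18] and sub-Gaussian laws. General spectral measures are handled approximately, by discretization or by truncating the LePage series; see [22] for a 2026 account. (We recall that Devroye and Nolan have studied the bivariate case, but cannot supply a reference. We claim no priority for the existence of a stable generator when $d=2$.)
- **General Lévy measures.** The standard methods truncate a series representation [20] or replace the small jumps by a Gaussian vector [1, 8]. Both are biased.

For multivariate diffusions, generic exact simulation was achieved in [3], and with finite expected cost in [2]. Those results rely on a nondegenerate Brownian part.

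### 1.2 Setting

Let $X$ be a Lévy process in $\mathbb R^d$ with Lévy measure $\nu$ and $\mathbb E e^{iz\cdot X_t}=e^{t\chi(z)}$. We want to sample $X_T$; independence of increments then gives any finite skeleton. A Gaussian part can be added separately, so we assume there is none, except in Theorem 4.

A **series model** for $\nu$ consists of a probability kernel $(Q_s)_{s>0}$ on pairs $(a,w)\in\mathbb R^d\times\mathbb R^d$ and a nonincreasing function $r(s)\in[0,\infty]$ tending to $0$. We require $|a|+|w|\le r(s)$ under $Q_s$, and
$$
\nu(\cdot)=\int_0^\infty \mathbb P_{Q_s}\big(a+Uw\in\cdot\setminus\{0\}\big)\,ds,
$$
where $U$ is independent and uniform on $[-1,1]$.

This is the usual shot-noise representation [20], with each jump written as a uniform point on a segment. The indices $s$ of the jumps in $[0,T]$ form a Poisson process of rate $T$. Every Lévy measure has a model with $w=0$.

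Let $X^{(s)}$ be $X$ with the jumps of index at most $s$ removed, and let $\nu_s$ be its Lévy measure. The algorithm uses three primitives.

- **(P1)** Evaluate $r(s)$ and draw from $Q_s$.
- **(P2)** When $r(s)<\infty$, evaluate the mean $b(s)$ and covariance $\Sigma(s)$ of $X^{(s)}_1$.
- **(P3)** When $r(s)<\infty$ and $e^\top\Sigma(s)e>0$, draw from the probability measure proportional to $(e\cdot y)^2\nu_s(dy)$.

The Gaussian approximation [1, 8] already needs (P1) and (P2). The only extra primitive is (P3), which samples a finite measure.

We use the customary real-number model, with exact arithmetic, elementary functions, and uniform and normal variates. We also allow diagonalization of a symmetric $d\times d$ matrix, at cost $d^3$. A **step** is one call to a primitive or $O(d^3)$ further operations. The letter $C$ denotes absolute constants.

We consider two nondegeneracy conditions.

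- **(S)** $\int_0^\infty Q_s(e\cdot w\ne0)\,ds=\infty$ for every $e\neq0$.
- **(S$_\lambda$)** For some $\lambda>0$, $s_0\ge0$ and all $s>s_0$, we have $r(s)<\infty$ and $\mathbb E_{Q_s}[ww^\top]\succeq\lambda r(s)^2I$.

Section 5 shows that a model satisfying (S) exists whenever $\nu$ dominates an infinite measure with a lower semicontinuous density.

### 1.3 New results

**Theorem 1.** Under (S) or (S$_\lambda$), the algorithm of Section 3 stops almost surely, and its output has exactly the law of $X_T$. Under (S$_\lambda$), it first draws a Poisson$(Ts_0)$ number of jumps, and the number $N$ of further steps satisfies
$$
\mathbb P(N>u\,n_*)\le Ce^{-u/C}\quad(u>0),\qquad n_*=\frac{d^5\,(d+\log(1/\lambda))}{\lambda}.
$$
The algorithm does not need to know $\lambda$.

The bound on $N$ depends neither on $T$ nor on the activity of the small jumps.

We write the Lévy measure of an $\alpha$-stable process in polar form as $\alpha\varrho^{-1-\alpha}d\varrho\,\Pi(d\theta)$. The *spectral law* $\Pi$ is a probability measure on the unit sphere; a constant factor is absorbed in $T$.

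**Corollary 2.**

1. Let $d=1$, and let $\nu$ have a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. There is a series model in which $X_T$ is sampled exactly in at most $C$ expected steps. This covers all univariate self-decomposable laws.
2. Let $X$ be $\alpha$-stable with arbitrary spectral law $\Pi$. Suppose that $\int\theta\,d\Pi$ and $\Theta=\int\theta\theta^\top d\Pi$ are known, and that $\Theta\succeq\lambda I$. Then $X_T$ is sampled exactly with $Cn_*$ expected draws from $\Pi$ and $Cd^3n_*$ expected operations, uniformly in $\alpha\in(0,2)$.
3. Let $L$ be any univariate Lévy process. There is a series model in which the Ornstein–Uhlenbeck innovation $\int_0^te^{-cu}dL_u$, $c>0$, is sampled exactly, with expected number of steps bounded in terms of $ct$ alone. The same holds for the increment $H_t-H_{t'}$ of a Sato subordinator of index $1$, with a bound in terms of $t'/t$.

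Call $\nu$ **radially monotone** if it is the image of $\rho\otimes\mathrm{Unif}(0,1)$ under $(y,u)\mapsto uy$ for some measure $\rho$. This is Jurek's class [17], which contains the Lévy measures of all self-decomposable laws on $\mathbb R^d$.

**Theorem 3.** Let $\nu$ be radially monotone, and suppose that the unexplored jumps can be re-sorted by any Euclidean seminorm, as specified in Section 6. Then $X_T$ is sampled exactly in at most $Cd^7\log(2d)$ expected steps. No nondegeneracy condition is needed.

This is an additive counterpart of Brück's bound of $d$ expected atoms for continuous margins, which also assumes top-down access to the atoms.

**Theorem 4.** Suppose that $X$ has a nondegenerate Gaussian part, normalized to have covariance $I$ at time $T$, and an arbitrary Lévy measure. Using the model with $w=0$ that sorts jumps by size, $X_T$ is sampled exactly in at most $C\big(1+d^5T\int(1\wedge|y|^2)\,\nu(dy)\big)$ expected steps.

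**Theorem 5.** Let $X$ be $\alpha$-stable with a spectral law $\Pi$ that is not carried by a proper linear subspace. Suppose we are given only $\alpha$, $T$, the location parameter, independent draws from $\Pi$ and, if $\alpha\ge1$, the mean of $\Pi$. Then $X_T$ can be sampled exactly, and all moments of the running time are finite.

So the information needed to write down the LePage series already suffices to sample its infinite sum exactly. Section 9 shows that no theorem of this kind can cover all Lévy measures.

These are complexity results. Our explicit constants are crude and too large for practical use as they stand.

### 1.4 The idea

The large jumps contain some spare continuous randomness. From it we extract, with probability bounded below, an almost Gaussian summand $Z_0$ that is much larger than any remaining jump. Let $R$ be the process of remaining jumps.

We construct an explicit subsolution of the forward equation of $R$, started from the law of $Z_0$, that keeps half its mass for all time. The surviving mass gives a direct sample of $Z_0+R_T$. The lost mass can also be sampled exactly. It returns us to the original problem with a shorter horizon, and we repeat.

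The extraction is a form of Nummelin splitting [19], and it uses added Gaussian noise in the spirit of stochastic localization [13]. That a continuous summand can hide a small unknown shift is the idea behind Wilson's multishift coupler [24]. Duhamel's formula also underlies the parametrix sampler of [2]. The central new ingredient is the subsolution, whose defect is nonnegative *for each individual jump*.

## 2. Absorbing the small jumps

Put
$$
\eta=\frac1{160\,d},\qquad \delta=\frac1{2560\,d^{5/2}},\qquad \varphi_0(x)=\gamma(x)\Big(1-\eta\sum_ix_i^4\Big)_+^2,
$$
where $\gamma$ is the standard normal density on $\mathbb R^d$. On the support of $\varphi_0$ we have $|x|^2\le\sqrt{d/\eta}<16d$.

**Lemma 6.** Let $R$ be a mean-zero Lévy process with no Gaussian part. Suppose its Lévy measure $\mu$ is carried by $\{|y|\le\delta\}$ and $\int yy^\top\mu(dy)=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$ is known. Let $Z_0$ have density proportional to $\varphi_0$.

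For every $T>0$ one can generate $(\tau,Z)\in[0,T]\times\mathbb R^d$ such that $\mathbb P(\tau=T)\ge\frac12$ and
$$
Z+R_{T-\tau}\overset{d}{=}Z_0+R_T, \tag{1}
$$
where $R$ is independent of $(\tau,Z)$ and $Z_0$. The generator is a rejection sampler with acceptance probability at least $1/10$. Each trial uses $O(d)$ operations and at most one draw from a law $y_i^2\mu(dy)/\sigma_i$.

**Proof.**

*Step 1: the subsolution.* For $t\ge0$ and $x\in\mathbb R^d$, put $\beta_i=(1+t\sigma_i)^{-1/2}$ and $\xi_i=\beta_ix_i$. Let $g=g_t(x)$ be the centered normal density with covariance $\operatorname{diag}(1+t\sigma_i)$. Define
$$
\psi_t(x)=1-\eta\sum_i\big[\beta_i\xi_i^4+38(1-\beta_i)\big],\qquad \varphi_t=g_t\,(\psi_t)_+^2 .
$$
At $t=0$ this agrees with the earlier definition. We have $\psi_t\le1$, and the mean of $\psi_t$ under $g_t$ is at least $1-38\eta d$. Jensen's inequality gives
$$
\tfrac12<(1-38/160)^2\le\int\varphi_t\le1\qquad\text{for all }t\ge0. \tag{2}
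$$

Let $\mathcal H=\frac12\sum_i\sigma_i\partial_i^2-\partial_t$. Then $\mathcal Hg=0$, and
$$
\mathcal H(g\psi)=g\Big[\sum_i\big(\tfrac12\sigma_i\partial_i^2\psi-\sigma_i\beta_i^2x_i\partial_i\psi\big)-\partial_t\psi\Big].
$$
Consider the summand $V_i=\beta_i^5x_i^4+38(1-\beta_i)$. Using $\partial_t\beta_i=-\sigma_i\beta_i^3/2$, we find
$$
\tfrac12\sigma_i\partial_i^2V_i=6\sigma_i\beta_i^3\xi_i^2,\qquad
\sigma_i\beta_i^2x_i\partial_iV_i=4\sigma_i\beta_i^3\xi_i^4,\qquad
\partial_tV_i=\sigma_i\beta_i^3\big(19-\tfrac52\xi_i^4\big).
$$
Hence
$$
\mathcal H(g\psi)=\eta g\sum_i\sigma_i\beta_i^3H(\xi_i),\qquad H(\xi)=1+\xi^4+\tfrac12(\xi^2-6)^2. \tag{3}
$$
Note that $1+\xi^4\le H(\xi)\le19(1+\xi^4)$.

*Step 2: the defect as an integral over single jumps.* The forward generator of $R$ is
$$
\mathcal L f(x)=\int\big[f(x-y)-f(x)+y\cdot\nabla f(x)\big]\mu(dy).
$$
Fix $(t,x)$ and put $p=\psi_t(x)_+\in[0,1]$. Treating $p$ as a constant, let $u=g\,(2p\psi-p^2)$. This is a smooth function whose value and first derivatives at $(t,x)$ equal those of $\varphi$.

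Define $k_t(x,y)=k_1+k_2+k_3$, where
$$
\begin{aligned}
k_1&=\varphi(x-y)-u(x-y),\\
k_2&=u(x-y)-u(x)+y\cdot\nabla u(x)-\tfrac12y^\top\nabla^2u(x)\,y,\\
k_3&=2p\,\eta\,g(x)\sum_iy_i^2\beta_i^3H(\xi_i).
\end{aligned}
$$
By (3), $\int k_3\,d\mu=\mathcal Hu(t,x)$. The second derivatives in $\int(k_2+k_3)\,d\mu$ therefore cancel, and
$$
q_t(x):=\int k_t(x,y)\,\mu(dy)=\mathcal L\varphi_t(x)-\partial_t\varphi_t(x). \tag{4}
$$

*Step 3: the pointwise bound.* We claim that, for $|y|\le\delta$,
$$
0\le k_t(x,y)\le\frac{g_t(x)\,D}{2d},\qquad D:=\sum_iy_i^2\beta_i^3(1+\xi_i^4). \tag{5}
$$

If $\psi\le0$ at both $x$ and $x-y$, then $k=0$. Otherwise one of these two points has scaled coordinates $\xi^*$ with $\eta\sum_i\beta_i(\xi_i^*)^4\le1$.

Put $\zeta_i=\beta_iy_i$, $m_i=1+|\xi_i|$ and $S=\sum_i|\zeta_i|m_i$. Since $m_i\le2+|\xi_i^*|$, the Cauchy–Schwarz inequality gives
$$
\eta\sum_i\beta_im_i^2\le8\eta d+2\sqrt{\eta d}\le\tfrac14 . \tag{6}
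$$
Consequently $S\le\delta(4\eta)^{-1/2}\le1/100$.

Since $m_i^4\le8(1+\xi_i^4)$, we have $\sum_i\beta_i\zeta_i^2m_i^4\le8D$. Write $|\zeta_i|m_i=(\beta_i\zeta_i^2m_i^3)^{1/3}|y_i|^{1/3}$. Hölder's inequality then gives
$$
S^3\le\Big(\sum_i|y_i|^{1/2}\Big)^2\sum_i\beta_i\zeta_i^2m_i^3\le8d^{3/2}\delta D=\tfrac12\eta D. \tag{7}
$$

For $0\le h\le1$, put $K(h)=g(x-hy)/g(x)$ and $\Psi(h)=\psi(x-hy)$. Because $|\xi_i-h\zeta_i|\le m_i$, we have $|(\log K)'|\le S$. Also $(\log K)''=-|\zeta|^2\in[-S^2,0]$. Therefore
$$
K\le1.02,\qquad|K'|\le SK,\qquad|K''|\le S^2K,\qquad|K'''|\le4S^3K.
$$
Direct differentiation and (6) give
$$
|\Psi'|\le4\eta\sum_i\beta_im_i^3|\zeta_i|\le S,\qquad|\Psi''|\le12\eta S^2\le S^2,\qquad|\Psi'''|\le24\eta S^3\le S^3.
$$

We now bound the three terms, writing $g=g(x)$.

- The function $z\mapsto z_+^2$ is convex with a $2$-Lipschitz derivative, and $k_1/g(x-y)$ is its first-order Taylor remainder between $\Psi(0)$ and $\Psi(1)$. So, by Cauchy–Schwarz and (6),
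$$
0\le k_1\le1.02\,g\cdot16\eta^2\Big(\sum_i\beta_im_i^2\Big)\Big(\sum_i\beta_i\zeta_i^2m_i^4\Big)\le33\,\eta gD.
$$
- If $p=0$, then $k_2=0$. Otherwise $u(x-hy)=pgK(h)(2\Psi(h)-p)$ with $|2\Psi-p|\le p+2S\le2$. By Leibniz's rule, the third derivative in $h$ is at most $1.02\,(8+6+6+2)\,pgS^3$ in modulus. Taylor's theorem and (7) give
$$
|k_2|\le4pgS^3\le2p\,\eta gD.
$$
- The bounds on $H$ give $2p\,\eta gD\le k_3\le38\,\eta gD$.

Thus $0\le k\le73\,\eta gD$, which implies (5).

*Step 4: Duhamel's formula.* For $t\in[0,T]$, the functions $\varphi_t$ have uniformly compact support. They are $C^1$ in $(t,x)$, with Lipschitz spatial gradient. Let $\chi_R$ be the exponent of $R$, and write $\hat f(z)=\int e^{iz\cdot x}f(x)\,dx$.

By (4), $\hat q_t=\chi_R\hat\varphi_t-\partial_t\hat\varphi_t$. Integrating the derivative of $e^{(T-t)\chi_R}\hat\varphi_t$ yields
$$
e^{T\chi_R}\hat\varphi_0=\hat\varphi_T+\int_0^Te^{(T-t)\chi_R}\hat q_t\,dt. \tag{8}
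$$
Setting $z=0$ shows that the nonnegative measure
$$
\boldsymbol\delta_T(dt)\,\varphi_T(x)\,dx+\mathbf 1_{\{0<t<T\}}\,q_t(x)\,dt\,dx \tag{9}
$$
has mass $\int\varphi_0$. Here $\boldsymbol\delta_T$ is the point mass at $T$. Let $(\tau,Z)$ have the normalized law (9). Then (8) is exactly (1), and (2) gives $\mathbb P(\tau=T)\ge\frac12$.

*Step 5: sampling (9).* Choose a type in $\{0,1,\dots,d\}$. Type $0$ has weight $1$, and type $i\ge1$ has weight $4(1-\beta_i(T))/d$.

For type $0$, set $t=T$, draw $x\sim g_T$, and accept with probability $\psi_T(x)_+^2$.

For type $i\ge1$, draw independently:

- $t$ such that $\beta_i(t)$ is uniform on $(\beta_i(T),1)$;
- $y$ from $y_i^2\mu(dy)/\sigma_i$;
- $\xi$ from the density $\frac14(1+\xi_i^4)\gamma(\xi)$. Its $i$-th coordinate is a mixture of a normal variable and a signed chi variable with five degrees of freedom.

Set $x_l=\xi_l/\beta_l(t)$ for all $l$, and accept with probability $2d\,k_t(x,y)/(g_t(x)D)$. This lies in $[0,1]$ by (5).

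The weighted proposals of types $1,\dots,d$ add up to the measure $(2d)^{-1}gD\,dt\,dx\,\mu(dy)$. Hence an accepted pair $(t,x)$ has law proportional to (9). The total weight is at most $5$, so the acceptance probability is at least $1/10$. ∎

## 3. The algorithm

For $j\ge1$, put
$$
\ell_j=2\sqrt{\log(j+2)},\qquad\kappa_j=\frac1{2(4\sqrt d+\ell_j)}.
$$

The state is a triple $(Y,T,s)$. It means that an independent copy of $X^{(s)}_T$ remains to be added to $Y$. Initially $s=s_0$, and $Y$ is the sum of the jumps of index at most $s_0$. Under (S), take $s_0=0$.

Repeat the following **round**, with fresh randomness, until $T=0$. Then return $Y$.

**Explore.** Set $A=0$. For $j=1,2,\dots$:

1. Increase $s$ by an exponential variable of rate $T$. Draw $(a_j,w_j)\sim Q_s$ and $U_j\sim\mathrm{Unif}[-1,1]$. Add $a_j+U_jw_j$ to $Y$.
2. Draw $G_j\sim N(0,1)$ and set $M_j=U_j-\kappa_jG_j$. Call $j$ *good* if $|M_j|\le\frac12$. If $j$ is good, add $\kappa_j^2w_jw_j^\top$ to $A$.
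3. If $r(s)=0$, set $(Y,T)\leftarrow(Y+Tb(s),0)$ and end the round. If $0<r(s)<\infty$ and $A\succeq(r(s)/\delta)^2I$, go to Split.

**Split.** Choose $B$ such that $BB^\top=A$ and $B^{-1}\Sigma(s)B^{-\top}$ is diagonal. Let $P$ be the matrix with columns $\kappa_jB^{-1}w_j$, and $G$ the vector with entries $G_j$, both indexed by the good $j$. Put
$$
x=PG,\qquad G^\perp=G-P^\top x.
$$
Draw $V\sim\mathrm{Unif}(0,1)$. The test *passes* if $|G^\perp_j|\le\ell_j$ for all good $j$ and $V<\varphi_0(x)/\gamma(x)$. If it fails, end the round and keep the current state.

**Absorb.** Apply Lemma 6 to $R_t=B^{-1}(X^{(s)}_t-tb(s))$ with horizon $T$, obtaining $(\tau,Z)$. Set
$$
Y\leftarrow Y-Bx+BZ+\tau b(s),\qquad T\leftarrow T-\tau.
$$

The stopping rule ensures that the jumps of $R$ are at most $\delta$. The draws required by Lemma 6 come from (P3), with $e$ a row of $B^{-1}$.

## 4. Proof of Theorem 1

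### 4.1 The splitting test

The pair $(M_j,G_j)$ has density $\frac12\mathbf 1_{\{|m+\kappa_jv|\le1\}}(2\pi)^{-1/2}e^{-v^2/2}$ at $(m,v)$. Since $\kappa_j\le1/8$, the index $j$ is good with probability at least $\frac12\mathbb P(|G_j|\le4)>\frac13$. These events are independent of one another, of the series indices, and of the pairs $(a_j,w_j)$.

Let $\mathcal F$ be generated by the starting state of the round, the explored indices, the explored $a_j,w_j,M_j$, and the $G_j$ with $j$ not good.

**Lemma 7.** At the start of Split, $Y-Bx$ is $\mathcal F$-measurable. Given $\mathcal F$, the test passes with probability at least $1/4$. Given $\mathcal F$ and a pass, $x$ has density proportional to $\varphi_0$.

**Proof.** The first claim follows from
$$
\sum_{j\text{ good}}U_jw_j=\sum_{j\text{ good}}M_jw_j+Bx.
$$

The stopping rule, $B$ and $P$ depend on $(U_j,G_j)$ only through $M_j$. So, given $\mathcal F$, the vector $G$ is standard normal conditioned on the box
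$$
\mathcal B=\prod_{j\text{ good}}\{v:|M_j+\kappa_jv|\le1\}\ \supseteq\ \prod_{j\text{ good}}\big[-4\sqrt d-\ell_j,\ 4\sqrt d+\ell_j\big].
$$

First run the test on an unconditioned standard normal $G$. Since $PP^\top=I$, the vector $x$ is standard normal and independent of $G^\perp$. Each $G_j^\perp$ is centered normal with variance at most $1$. By (2), the test passes with probability at least
$$
\Big(1-\sum_{j\ge1}e^{-\ell_j^2/2}\Big)\int\varphi_0\ \ge\ \frac12\Big(1-\sum_{j\ge1}(j+2)^{-2}\Big)\ \ge\ \frac14 .
$$
Given a pass, $x$ has density proportional to $\varphi_0$.

A pass forces $|x|\le4\sqrt d$. Then $|G_j|\le|x|+|G_j^\perp|\le4\sqrt d+\ell_j$, so $G\in\mathcal B$. Conditioning on $\mathcal B$ therefore leaves the law given a pass unchanged, and can only increase the probability of a pass. ∎

By Lemmas 6 and 7, a round whose exploration finishes ends with $T=0$ with probability at least $1/8$.

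### 4.2 Termination and cost

Assume (S). Suppose that at some point the good $w_j$ span a proper subspace, and choose $e\neq0$ orthogonal to it. Almost surely, infinitely many later terms have $e\cdot w_j\ne0$, and one of them is good. So the span grows until $A$ is positive definite. Since $r(s)\to0$, exploration finishes.

Now assume (S$_\lambda$). Condition on the first $n$ series indices $s_1<\dots<s_n$ of the round, continuing the sequence beyond the stopping time if necessary. If $r(s_n)=0$, exploration has finished by step $n$. Otherwise put
$$
v_j=\mathbf 1_{\{j\text{ good}\}}\,w_j/r(s_j).
$$
These vectors are independent, with $|v_j|\le1$ and $\mathbb E v_jv_j^\top\succeq(\lambda/3)I$.

We use the matrix Chernoff inequality [23, Theorem 1.1]. For a sum of independent positive semidefinite $d\times d$ matrices of norm at most $1$, whose expectation is $\succeq mI$, the smallest eigenvalue is at most $m/2$ with probability at most $de^{-m/8}$.

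Thus, outside an event of probability $de^{-n\lambda/24}$, after $n$ steps
$$
A\succeq\kappa_n^2\,r(s_n)^2\sum_{j\le n}v_jv_j^\top\succeq\frac{\kappa_n^2n\lambda}{6}\,r(s_n)^2I.
$$
Since $\kappa_n^{-2}\le128d+32\log(n+2)$, we have $\kappa_n^2n\lambda/6\ge\delta^{-2}$ for all $n\ge Cn_*$. For such $n$, exploration lasts more than $n$ steps with probability at most $de^{-n\lambda/24}$.

Split costs at most a constant multiple of Explore, and Absorb uses a geometric number of trials. So there is an absolute constant $C_1$ such that, from any starting state, the cost $N'$ of a round satisfies $\mathbb Ee^{N'/(C_1n_*)}\le2$. It follows that
$$
\mathbb P(N>2kC_1n_*)\le(7/8)^k+2^ke^{-2k},
$$
which is the asserted tail bound.

### 4.3 Exactness

Fix $z\in\mathbb R^d$, and let $\chi_s$ be the exponent of $X^{(s)}$ at $z$. Put
$$
F(Y,T,s)=\exp(iz\cdot Y+T\chi_s),\qquad |F|\le1.
$$
Initially, $\mathbb EF=\mathbb Ee^{iz\cdot X_T}$. We show that each round preserves $\mathbb EF$.

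Let $f_u=\mathbb E_{Q_u}e^{iz\cdot(a+Uw)}$. Then $\chi_u=\chi_s-\int_s^u(f_v-1)\,dv$ for $u>s$. The function $u\mapsto e^{-T(u-s)}e^{T\chi_u}$ has logarithmic derivative $-Tf_u$ almost everywhere and tends to $0$. Hence
$$
e^{T\chi_s}=\int_s^\infty Te^{-T(u-s)}f_u\,e^{T\chi_u}\,du.
$$
This says that $F$ is a bounded martingale during exploration. By optional stopping, Explore preserves $\mathbb EF$. When $r(s)=0$, the process $X^{(s)}$ is a pure drift, so the final update leaves $F$ unchanged.

Split does not change the state. Given $\mathcal F$ and a pass, Lemma 7 and (1) give
$$
Bx+X^{(s)}_T\overset d=BZ+\tau b(s)+X^{(s)}_{T-\tau},
$$
with $X^{(s)}$ independent of the other variables. Since $Y-Bx$ is $\mathcal F$-measurable, Absorb also preserves $\mathbb EF$.

After $k$ rounds, $T=0$ with probability at least $1-(7/8)^k$, and then $F=e^{iz\cdot Y}$. By bounded convergence, the output has the characteristic function of the target. ∎

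## 5. Series models and proof of Corollary 2

**Sorting.** Suppose $\nu=\int\mathrm{Law}(a+Uw)\,\Lambda(da,dw)$ away from the origin. With probability at least $1/4$, we have $|U|\ge\frac12$ and $U\,a\cdot w\ge0$, and then $|a+Uw|\ge(|a|+|w|)/3$. So $\Lambda(|a|+|w|>\varepsilon)<\infty$ for every $\varepsilon>0$.

We obtain a series model by putting
$$
r(s)=\inf\{\varepsilon>0:\Lambda(|a|+|w|>\varepsilon)\le s\}
$$
and letting $Q_s$ be the conditional law of $(a,w)$ given $|a|+|w|=r(s)$. When $r(s)=0$, take $a=w=0$.

**Condition (S).** A lower semicontinuous density on $\mathbb R^d\setminus\{0\}$ is an increasing limit of dyadic step functions. It is therefore a countable nonnegative combination of indicators of cubes. The uniform law on a cube is a law of $a+Uw$, with $w$ along a uniformly chosen coordinate axis. If $\nu$ dominates such a density of infinite mass, represent the rest of $\nu$ with $w=0$ and sort. The resulting model satisfies (S).

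**Part 1.** Let $n$ be the Lévy density. By Khintchine's representation, $\nu$ is the image of $\rho\otimes\mathrm{Unif}(0,1)$, where $\rho(dy)=|y|\,|dn(y)|$. Take $a=w=y/2$ and sort. Then (S$_\lambda$) holds with $\lambda=1/4$ and $s_0=0$. Self-decomposable laws have Lévy densities of this kind by [21, Theorem 15.10].

**Part 2.** Take $r(s)=((1+\alpha)/s)^{1/\alpha}$ and $a=w=r(s)\theta/2$, with $\theta\sim\Pi$. A jump is then $r(s)V\theta$, with $V$ uniform on $(0,1)$. The intensity of jumps larger than $\varrho$ is $(1+\alpha)\varrho^{-\alpha}\mathbb EV^\alpha=\varrho^{-\alpha}$, as required. Condition (S$_{\lambda/4}$) holds with $s_0=0$.

For (P2),
$$
\Sigma(s)=\frac{\alpha}{3(2-\alpha)}\,s\,r(s)^2\,\Theta,
$$
and $b(s)$ is the Lévy–Khintchine drift plus an elementary multiple of $\int\theta\,d\Pi$.

For (P3), draw $u>s$ with density proportional to $u^{-2/\alpha}$, and draw $V$ with density $3v^2$ on $(0,1)$. Draw $\theta\sim\Pi$ repeatedly, accepting with probability $(e\cdot\theta)^2/|e|^2$. Return $r(u)V\theta$. This takes at most $1/\lambda$ expected draws from $\Pi$, and the algorithm calls (P3) at most $80$ times in expectation.

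**Part 3.** In both cases the Lévy measure is the image, under $(y,v)\mapsto vy$, of the product of a Lévy measure and the probability density $1/(v\log(1/q))$ on $(q,1)$. Here $q=e^{-ct}$ in the first case. In the second, $q=t'/t$, by [4, Lemma 2]; the case $t'=0$ falls under Part 1.

This density contains the uniform law on $(q,1)$ with weight $(1-q)/\log(1/q)$. Represent that part by $a=(1+q)y/2$ and $w=(1-q)y/2$, and the rest with $w=0$. Sorting by $|y|$ gives (S$_\lambda$) with $s_0=0$ and
$$
\lambda=\frac{(1-q)^3}{4\log(1/q)}.\qquad ∎
$$

## 6. Proof of Theorem 3

**The access model.** The state carries a residual measure $\rho'\le\rho$ in place of $s$. Initially $\rho'=\rho$. Before each exploration step, the algorithm chooses a seminorm $p(y)=|Ly|$, where $L$ is a matrix. The restriction of $\rho'$ to $\{p>0\}$ is sorted by decreasing $p$, as in Section 5.

The step draws an exponential index of rate $T$ and returns a point $y$ of that index. It returns $y=0$ if the mass is exhausted. It then removes the mass of all smaller indices from $\rho'$. Afterwards, $p\le p(y)$ holds $\rho'$-almost everywhere.

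We assume (P2) and (P3) for these residual measures. This is a stronger requirement than in Theorem 1.

**The algorithm.** Take $a_j=w_j=y_j/2$, and define goodness and $A$ as before. Let $E$ be the current span of the good $y_j$. Explore in two phases.

1. Use $p=\operatorname{dist}(\cdot,E)$ until a step returns $p(y)=0$. The residual is then carried by $E$. If $E=\{0\}$, add the remaining drift and finish.
2. On $E$, use $p(y)=(y^\top A^{-1}y)^{1/2}$ with the current $A$, until a step returns $p(y)\le\delta$.

All remaining jumps now satisfy $y^\top A^{-1}y\le\delta^2$. Perform Split and Absorb inside $E$. The constants $\delta$ and $\kappa_j$ remain valid in dimension $d'=\dim E\le d$. Sections 4.1 and 4.3 apply unchanged, so it remains to bound the length of an exploration.

**The count.** We use a determinant potential, as in online row sampling [7].

Apply Gram–Schmidt to the nonzero good points of Phase 1. Scale the $i$-th coordinate by the distance of the $i$-th such point from the span of its predecessors. In these coordinates, those points form a triangular matrix with unit diagonal. By the greedy choice, they and all points of Phase 2 lie in $[-1,1]^{d'}$.

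Suppose exploration is unfinished after $n>6(d+1)$ steps, of which at least $n/6$ are good. Phase 1 has at most $d+1$ good steps, and at its end $\det A\ge(\kappa_n^2/4)^{d'}$. Each good step of Phase 2 so far has multiplied $\det A$ by at least $1+\kappa_n^2\delta^2/4$. Hadamard's inequality gives $\det A\le(n/4)^{d'}$. Hence
$$
\Big(\frac n6-d-1\Big)\log\Big(1+\frac{\kappa_n^2\delta^2}4\Big)\le d\log\frac n{\kappa_n^2}.
$$
Since $\kappa_n^{-2}\delta^{-2}\le Cd^5(d+\log n)$, this inequality fails for all $n\ge Cd^7\log(2d)$.

Fewer than $n/6$ of $n$ steps are good with probability at most $e^{-n/24}$. Each round therefore has expected cost at most $Cd^7\log(2d)$, and the expected number of rounds is at most $8$. ∎

## 7. Proof of Theorem 4

Set the $N(0,I)$ summand aside, and let $X^{(s)}$ refer to the non-Gaussian part. In round $k$, explore until $r(s)\le\delta/(k+1)$.

Choose an orthogonal matrix $O$ with $O^\top\Sigma(s)O$ diagonal, and put $B=O/\sqrt{k(k+1)}$. Draw $x\sim N(0,I)$ and add $Bx$ to $Y$. With probability $\varphi_0(x)/\gamma(x)$, perform Absorb. If now $T=0$, add an independent $N(0,I/(k+1))$ vector to $Y$ and stop.

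After round $k$, the unspent Gaussian covariance is $I/(k+1)$. The argument of Section 4.3 applies to $F$ multiplied by the characteristic function of the unspent Gaussian part. This proves exactness.

Each round is the last with probability at least $1/4$. Given that round $k$ is reached, the expected number of jumps it draws is at most
$$
1+T\nu\Big(|y|>\frac{\delta}{k+1}\Big)\le1+(k+1)^2\delta^{-2}\,T\int(1\wedge|y|^2)\,\nu(dy).
$$
Multiplying by $(3/4)^{k-1}$ and summing over $k$ gives the bound. ∎

## 8. Proof of Theorem 5

The covariance of the small jumps is now unknown. We use a simpler subsolution, which survives only a short time, and compensate by using many copies of it. Let $\pi$ be the probability density proportional to $(1-|x|^2)_+^2$.

**Lemma 8.** Let $R$ be a Lévy process with no Gaussian part and Lévy measure $\mu$ on $\{|y|\le1\}$. Suppose either

- (a) $R$ has mean zero, and put $\omega(y)=|y|^2$; or
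- (b) $R$ is the absolutely convergent sum of its jumps, and put $\omega(y)=3|y|$.

Let $v=\int\omega\,d\mu>0$ and $T\le1/(2v)$. From $v$ and draws from $\omega\mu/v$, one can generate $(\tau,Z)$ satisfying (1) with $Z_0\sim\pi$ and $\mathbb P(\tau=T)\ge2^{-2-d/2}$. The number of trials is geometric, with mean bounded in terms of $d$.

**Proof.** Put $h(z)=z_+^2$, $z=1-|x|^2-vt$, $\varphi_t(x)=h(z)$ and $\Delta=2x\cdot y-|y|^2$. Then $\varphi_t(x-y)=h(z+\Delta)$. For the forward generator $\mathcal L$ of $R$, we have $\mathcal L\varphi-\partial_t\varphi=\int k\,d\mu$, where
$$
k=h(z+\Delta)-h(z)-h'(z)\Delta+\begin{cases}0&\text{in case (a)},\\ h'(z)(\Delta+3|y|)&\text{in case (b)}.\end{cases}
$$
The Taylor remainder lies in $[0,\Delta^2]$. If $h'(z)>0$, then $|x|<1$, so $|\Delta|\le3|y|$. Also $h'(z)\le2$, and $k=0$ when $|x|>2$. Hence
$$
0\le k\le25\,\omega(y)\,\mathbf 1_{\{|x|\le2\}}.
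$$

Step 4 of Lemma 6 now applies. Sample (9) by rejection, using this envelope for $t<T$ and the indicator of the unit ball for $t=T$. The total envelope mass is bounded in terms of $d$, because $vT\le\frac12$. Finally, $\int\varphi_T/\int\varphi_0=(1-vT)^{2+d/2}$. ∎

**Seeds.** Consider $d$ jumps $a_j+U_jw_j$ such that $W=(w_1,\dots,w_d)$ is invertible and $\varepsilon\|W^{-1}\|\le\frac12$. Let $\mathbf U=(U_1,\dots,U_d)$. Draw $x\sim\pi$ and set $M=\mathbf U-\varepsilon W^{-1}x$.

On $\{|M|_\infty\le\frac12\}$, the density of $(M,x)$ is $2^{-d}\pi(x)$. So this event has probability $2^{-d}$. Conditionally on it, $x$ has law $\pi$ and is independent of $M$. The jumps sum to $\sum_ja_j+WM+\varepsilon x$. On this event we call $x$ a *seed*.

**The algorithm.** Use the model of Corollary 2(2), starting from $s=0$, and put $N_k=2^{k^2}$. Round $k$ starts with $Ts\le N_k$. Put
$$
s'=N_{k+1}/T,\qquad\varepsilon=r(2N_k/T)/k.
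$$
Add to $Y$ all jumps with index in $(s,s']$.

Divide $(N_k/T,2N_k/T]$ into $N_k$ equal blocks. In each block that contains exactly $d$ jumps and satisfies $\varepsilon\|W^{-1}\|\le\frac12$, try to extract a seed.

Write $X^{(s')}_t=tb+\varepsilon R_t$, with $R$ as in case (a) if $\alpha\ge1$ and as in case (b) if $\alpha<1$. The given data determine $b$. The jumps of $R$ are at most
$$
r(s')/\varepsilon=k\,2^{-2k/\alpha}\le1.
$$
Since $\omega$ is radial, $v$ is explicit, and a draw from $\omega\mu/v$ needs just one draw from $\Pi$.

Process the seeds in turn while $T>0$. For a seed $x$, apply Lemma 8 with horizon $\min(T,1/(2v))$, and set
$$
Y\leftarrow Y-\varepsilon x+\varepsilon Z+\tau b,\qquad T\leftarrow T-\tau.
$$
Finally set $s=s'$. Then $Ts\le N_{k+1}$, as the next round requires. Stop when $T=0$.

**Exactness.** Condition on the indices, the directions, the vectors $M$, and the uniforms of all jumps outside the seed blocks. The seeds are then independent with law $\pi$, and $Y$ is a known vector plus $\varepsilon$ times their sum. Each horizon depends only on the earlier values of $\tau$. So every replacement preserves $\mathbb EF$, as in Section 4.3. Exactness follows once we prove termination.

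**Cost.** A block with directions $\theta_1,\dots,\theta_d$ meets the norm condition whenever $\|(\theta_1,\dots,\theta_d)^{-1}\|\le k/4$. By assumption, $d$ independent directions are linearly independent with positive probability. So there is $p_0>0$ such that, for all large $k$, the blocks independently yield seeds with probability at least $p_0$ each.

Let $m=2$ if $\alpha\ge1$ and $m=1$ otherwise, so that $m>\alpha$. With $T$ the horizon at the start of the round, and $c_\alpha$ depending only on $\alpha$,
$$
Tv=c_\alpha N_{k+1}\big(k2^{-2k/\alpha}\big)^m=2c_\alpha N_k\,k^m2^{-2k(m/\alpha-1)}=o(N_k).
$$

The algorithm ends in this round if $\lceil2Tv\rceil$ applications of Lemma 8 reach their full horizon. Each does so with conditional probability at least $2^{-2-d/2}$. By Chernoff's inequality there is $c>0$ such that, for large $k$, round $k$ fails to end the algorithm with conditional probability at most $e^{-cN_k}$.

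Given that round $k$ is reached, its cost has $L^j$ norm $O(N_{k+1})$ for every $j\ge1$. Since
$$
\sum_kN_{k+1}e^{-cN_{k-1}/j}<\infty,
$$
all moments of the total cost are finite. ∎

## 9. Some smoothness is necessary

For maxima, access to finite Poisson measures suffices [4]. For sums it does not.

**Proposition 9.** Let $X$ be the driftless subordinator whose Lévy measure has a unit atom at each point $2^{-k^2}$, $k\ge1$. No almost surely terminating program built from uniform variates, real-analytic operations, comparisons, and (P1)–(P3) for the sorted model outputs the law of $X_1$.

**Proof.** We have $X_1=\sum_kn_k2^{-k^2}$ with independent Poisson$(1)$ variables $n_k$. Its law has no atoms, because the Lévy measure is infinite [21, Theorem 27.4].

Almost surely there is an integer $K$ with $n_k\le Kk$ for all $k$. For fixed $K$ and any $j$, the possible values of $X_1$ are covered by $\prod_{k\le j}(Kk+1)$ intervals of length $O(Kj2^{-j^2})$. They therefore form a Lebesgue null set, and the law is singular continuous.

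For this model, the primitives are discrete-valued or piecewise linear in $s$. A program has countably many computation paths, counting the discrete outcomes. On each path, its output is the restriction of a real-analytic function of finitely many uniforms. On each connected component of its domain, such a function is either constant or has nonzero gradient almost everywhere. The output law is therefore the sum of an atomic part and an absolutely continuous part. It cannot be the law of $X_1$. ∎
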